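# The Koornwinder–Kuznetsov ladder theorem from two matrix identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koornwinder and Kuznetsov proved that, in a representation of the rational $RTT$ algebra or reflection algebra, the diagonal entries shift the kernels of the entry $C(u)$, and the shift coefficients factorize the quantum determinant. We give one short proof for both algebras, directly from the defining matrix relation. It uses no table of commutators, no fusion and no quoted property of the quantum determinant. A converse, proved by counting roots of a polynomial, also gives their criteria for constructing hypergeometric $L$-operators.

## 1. The theorem

Let $W$ be a complex vector space, let $P$ be the flip of $\mathbb C^2\otimes\mathbb C^2$, and put $R(z)=z+P$. For a $2\times2$ matrix $Z$ with entries in $\operatorname{End}W$, write
$$Z_1=Z\otimes I,\qquad Z_2=I\otimes Z,\qquad Z^\sharp=(\operatorname{tr}Z)I-Z .$$
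Thus $Z^\sharp$ is the usual adjugate. We consider matrices
$$L(u)=\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix}$$
of operators on $W$ satisfying
$$R(u-v)\,L_1(u)\,S(u+v-1)\,L_2(v)=L_2(v)\,S(u+v-1)\,L_1(u)\,R(u-v).\tag{1}$$
There are two cases.

* **Case I** (the QISM I algebra). Here $S=1$. We put $\hat L(u)=L(u)^\sharp$.
* **Case II** (the QISM II algebra). Here $S=R$, and we impose the symmetry [KK, (2.1)], which in matrix form is
$$L(-u)=L(u)-\frac{2u}{2u+1}\,\bigl(\operatorname{tr}L(u)\bigr)I.\tag{2}$$
We put $\hat L(u)=-L(-u)$.

In both cases
$$\hat L(u)=\begin{pmatrix}\hat A(u)&-B(u)\\-C(u)&*\end{pmatrix},$$
where $\hat A(u)=D(u)$ in Case I and $\hat A(u)=-A(-u)$ in Case II. The *quantum determinant* is
$$\Delta(u-\tfrac12)=\bigl(\hat L(u-1)L(u)\bigr)_{11}=\hat A(u-1)A(u)-B(u-1)C(u).$$
This is the second expression in [KK, (2.2) and (2.3)].

**Theorem 1** ([KK, Theorems 2.1 and 2.2]). *Let $\mathcal D$ be a finite or infinite set of consecutive points of $u_0+\mathbb Z$. Suppose that for every $u\in\mathcal D$:*

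1. *$\ker C(u)$ is one-dimensional, spanned by $F(u)$;*
2. *$A(u)F(u)\ne0$ if and only if $u-1\in\mathcal D$, and $\hat A(u)F(u)\neq0$ if and only if $u+1\in\mathcal D$.*

*Then there are scalar functions $\Delta_\pm$ such that*
$$\begin{aligned}A(u)F(u)&=\Delta_-(u-\tfrac12)\,F(u-1)&&(u,\ u-1\in\mathcal D),\\ \hat A(u)F(u)&=\Delta_+(u+\tfrac12)\,F(u+1)&&(u,\ u+1\in\mathcal D).\end{aligned}\tag{3}$$
*For each $s\in\mathcal D\pm\frac12$, the operator $\Delta(s)$ acts on the whole of $\operatorname{Span}\{F(v):v\in\mathcal D\}$ as the scalar*
$$\lambda(s)=\begin{cases}\Delta_+(s)\Delta_-(s)&\text{if both } s\pm\frac12 \text{ lie in }\mathcal D,\\ 0&\text{otherwise.}\end{cases}$$

**The point $\frac12$ in Case II.** The examples in [KK] can have a pole at $u=\frac12$. We therefore allow $L(\frac12)$ to be undefined, and impose (1) and (2) wherever they make sense.

If $\mathcal D$ contains $\frac12$ or $-\frac12$, the hypotheses mention $L(\frac12)$. In that situation we understand that $L(\frac12)=\lim_{u\to1/2}L(u)$, in any sense in which limits are unique and respect sums and products. A rational function with no pole at $\frac12$ is an example. This convention is tacit in [KK], and Section 5 shows that the statement is false without it. No other regularity in $u$ is assumed.

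## 2. Previous proofs and what is new

The proof in [KK] is short on the page, but for each algebra it takes three things as input:

* relations from the component expansion of (1), which is listed there in 13 and 15 equations respectively;
* the equality of different expressions for $\Delta$;
* the centrality of $\Delta$, quoted from Kulish–Sklyanin [KS] and Sklyanin [S1].

Centrality is what gives the conclusion on the whole span. The shift mechanism is that of Sklyanin's separation of variables [S2]. Kuznetsov [K] restates Case II without a new proof, and I know of no other published proof of Theorem 1.

The simplest known complete route is therefore [KK] together with the best proofs of its inputs. In Case I, the standard proof of centrality uses the antisymmetrizer and a third tensor factor; see [MNO, §2] and [M, §§2.6–2.7]. In Case II, the shortest argument I know is that of Molev and Ragoucy [MR, Proposition 2.1]. They show, for formal series, that the product of the reflection matrix with its reflected copy is scalar and central.

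Theorem 1 is not new, and neither are the facts in Lemma 2 below, whose first part is the classical inversion or comatrix identity [S1, M]. Steps 2 and 3 of its proof adapt the argument of [MR]. A related argument, using inverse matrices, is known for the quantum Liouville formula [MNO, §5]. The simplifications here are these.

1. **One argument covers both algebras.** In each case, (1) gives the same pair of identities (4). This removes fusion from Case I.
2. **All three inputs come from that pair.** In particular, the shift relations are off-diagonal entries of the inversion identity, so the commutator tables are not needed in either case.
3. **No matrix or operator is inverted.** Along a ladder $u-v$ is an integer and $R(\pm1)$ is singular, so the cancellation of $R$-matrices available for formal series cannot be used. Reading two corner entries replaces it.

Section 3 is the entire proof of Theorem 1. Section 4 is a supplement. It shows that in rank one the inversion identity is *equivalent* to (1), which I have not found in the literature. This replaces the computations omitted in [KK, Lemmas 5.3 and 6.2].

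## 3. Proof of Theorem 1

**Lemma 2.** *Let $u,v\in\mathbb C$, with $u,v\neq\frac12$ in Case II. Put $X=L(u)$, $Y=\hat L(u-1)$ and $\Delta=\Delta(u-\frac12)$. Then*
$$YX=XY=\Delta\, I,$$
*and $\Delta$ commutes with $A(v)$ and $D(v)$.*

**Proof.** *Step 1: two identities.* Put
$$G=S(u+v-1)\,L_2(v)\,R(v-u),\qquad H=R(v-u)\,L_2(v)\,S(u+v-1).$$
We claim that
$$X_1G=HX_1,\qquad Y_1H=GY_1.\tag{4}$$
The first identity is (1), with $u$ and $v$ exchanged and conjugated by $P$. In Case II the second follows by replacing $u$ by $1-u$, which exchanges $G$ and $H$.

In Case I, apply $\sharp$ in the first tensor factor to
$$R(u-1-v)L_1(u-1)L_2(v)=L_2(v)L_1(u-1)R(u-1-v).$$
Since $R$ has numerical entries, this reverses the order of the adjacent factors $R$ and $L_1$. It sends $P$ to $1-P$, and so sends $R(u-1-v)$ to $-R(v-u)$. The result is $Y_1H=GY_1$.

*Step 2: put $v=u$.* Let $N=YX$ and $N'=XY$. Write $S(2u-1)=\sigma+\varepsilon P$, so that $\sigma\ne0$. Since $R(0)=P$, the second identity in (4) becomes
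$$N_1(\sigma+\varepsilon P)=(\sigma+\varepsilon P)N'_2 .$$
Its entry in row $(i,k)$ and column $(j,l)$ is
$$\sigma\,(N_{ij}\delta_{kl}-\delta_{ij}N'_{kl})=\varepsilon\,\delta_{kj}\,(N'_{il}-N_{il}).$$
The equations with $k\ne j$ say that $N$ and $N'$ are diagonal, with $N_{11}=N'_{22}$ and $N_{22}=N'_{11}$. Now take $k=j$ and $i=l=1$. The right side does not depend on $j$, while the left side is $\sigma(N_{11}-N'_{11})$ for $j=1$ and $0$ for $j=2$. Hence $N=N'=\Delta I$.

*Step 3: general $v$.* By (4),
$$\Delta G=Y_1X_1G=Y_1HX_1=GY_1X_1=G\Delta .$$
The first and last diagonal entries of $G$ are $\kappa A(v)$ and $\kappa D(v)$, where $\kappa=v-u+1$ in Case I and $\kappa=(u+v)(v-u+1)$ in Case II. This finishes the proof if $\kappa\neq0$.

Suppose $\kappa=0$. By associativity of $XYX$ and $YXY$, the operator $\Delta$ commutes with all entries of $X$ and $Y$. In Case I, $A(v)$ and $D(v)$ are entries of $Y$. In Case II, $L(-v)$ is $X$ or $-Y$, and by (2) the operators $A(v)$ and $D(v)$ are linear combinations of its entries. ∎

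**Proof of Theorem 1.** We use Lemma 2 only for $u\in\mathcal D\cup(\mathcal D+1)$ and $v\in\mathcal D\cup(-\mathcal D)$. The value excluded in Case II occurs only if $\mathcal D$ contains $\frac12$ or $-\frac12$, and then the lemma extends to it by taking limits.

Let $u\in\mathcal D$. Apply $\hat L(u-1)L(u)$ and $L(u+1)\hat L(u)$ to the column $\binom{F(u)}0$. Since $C(u)F(u)=0$, the lemma gives
$$\hat L(u-1)\binom{A(u)F(u)}{0}=\binom{\Delta(u-\frac12)F(u)}{0},$$
$$L(u+1)\binom{\hat A(u)F(u)}{0}=\binom{\Delta(u+\frac12)F(u)}{0}.$$
The lower components and hypothesis 1 give (3). The upper components then give
$$\Delta(u\pm\tfrac12)F(u)=\lambda(u\pm\tfrac12)F(u).$$
This includes the ends of $\mathcal D$, where the corresponding left side vanishes by hypothesis 2.

So for each $s\in\mathcal D\pm\frac12$, the kernel of $\Delta(s)-\lambda(s)$ contains at least one $F(u)$. By the lemma, this kernel is stable under $A(v)$ and $\hat A(v)$ for all $v\in\mathcal D$. The coefficients in (3) are nonzero by hypothesis 2, so the kernel contains every $F(v)$. ∎

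## 4. A converse, and the construction of $L$-operators

Following [KK], say that a matrix $L(u)$ has *rank one* if it has the following form, where $M$ is a numerical matrix and $J,K$ are constant matrices of operators.

* Case I: $L(u)=uM+K$.
* Case II: $L(u)=u^2M+uJ+K+\delta(u-\frac12)^{-1}I$ with $\delta\in\mathbb C$, and (2) holds.

We keep the notation $X=L(u)$, $Y=\hat L(u-1)$. "Generic" means outside a finite set.

**Theorem 3.** *A rank-one matrix satisfies (1) if and only if, for generic $u$, there is an operator $\Delta(u-\frac12)$ with $YX=XY=\Delta(u-\frac12)I$.*

**Proof.** Necessity is Lemma 2. For sufficiency, fix a generic $u$ and let $\Phi(v)$ be the left side of (1) minus the right side.

In Case II the residues at $v=\frac12$ cancel, since both equal $\delta R(u-\frac12)L_1(u)R(u-\frac12)$. So $\Phi$ is a polynomial in both cases. Its coefficient of $v^2$ in Case I, or of $v^4$ in Case II, is $-[L_1(u),M_2]=0$. Thus $\deg\Phi\le1$ in Case I and $\deg\Phi\le3$ in Case II. It suffices to find two and four roots respectively.

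Put $Q=R(-1)=P-1$. The sum $Z_1+Z_2$ commutes with $P$ and acts on the antisymmetric line as $\operatorname{tr}Z$. Hence $Z_1Q=Z_2^\sharp Q$ and $QZ_1=QZ_2^\sharp$. It follows that
$$S(2u)L_1(u)Q=\mu\,\hat L_2(u)Q,\qquad QL_1(u)S(2u)=\mu\,Q\hat L_2(u),\tag{5}$$
with $\mu=1$ in Case I and $\mu=2u+1$ in Case II. In the latter case we used $PQ=QP=-Q$, and (2) in the form $2uL(u)^\sharp-L(u)=(2u+1)\hat L(u)$.

The roots are as follows.

* At $v=u$, relation (1) is automatic, because $R(0)=P$.
* At $v=u+1$, both sides equal $\mu\,\Delta(u+\frac12)Q$, by (5) and the hypothesis.
* In Case II, at $v=-u$, both sides equal $-\mu\,\hat L_2(u)Q\hat L_2(u)$, by (5).
* In Case II, at $v=1-u$, both sides equal $-\Delta(u-\frac12)R(2u-1)P$, by the hypothesis.

So $\Phi=0$ for generic $u$. Since (1) is rational in $u$, it holds wherever it is defined. ∎

**Corollary 4.** *Let $L$ have rank one, with $B(u)=B_0$ constant and injective, and let $q$ be a scalar rational function. Then $L$ satisfies (1) with quantum determinant $q$ if and only if the first rows of $YX$ and $XY$ both equal $\bigl(q(u-\frac12),\,0\bigr)$.*

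**Proof.** Necessity is Lemma 2. For sufficiency, write $q$ for $q(u-\frac12)$. The first row of
$$X(YX-q)=(XY-q)X$$
says that $B_0$ annihilates the second row of $YX-q$. Hence $YX=qI$. Exchanging $X$ and $Y$ gives $XY=qI$, and Theorem 3 applies. ∎

The two $(1,1)$ equations in this corollary are the Infeld–Hull factorizations [IH] of $B_0C(u-1)$ and $B_0C(u)$. We now read off the criteria that [KK] use to construct their examples.

### Case I

Take
$$L(u)=\begin{pmatrix}A_0+\alpha u&B_0\\ C_0+\gamma u&D_0+\delta u\end{pmatrix},\qquad q(u)=\alpha\delta u^2+Q_1u+Q_0,$$
with $\gamma\ne0$ and $B_0$ injective. Then $(YX-XY)_{11}=[D_0,A_0]-\gamma B_0$. With $w=u-1$,
$$(XY)_{11}=\alpha\delta w^2+(\alpha\delta+\delta A_0+\alpha D_0-\gamma B_0)w+(A_0+\alpha)D_0-B_0C_0 .$$
So the $(1,1)$ equations are exactly
$$[D_0,A_0]=\gamma B_0=\alpha D_0+\delta A_0-Q_1,\qquad B_0C_0=(A_0+\alpha)D_0-q(\tfrac12).\tag{6}$$
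The $(1,2)$ entries are $[D_0,B_0]-\delta B_0$ and $-[A_0,B_0]-\alpha B_0$. Both vanish by the first two equalities in (6). Hence (6) is necessary and sufficient for $L$ to satisfy (1) with determinant $q$. This is the equivalence (a)⇔(c) of [KK, Lemma 5.3].

### Case II

With $s=u-\frac12$ and $B_0$ injective, take
$$L(u)=\begin{pmatrix}sA_1+A_0+\delta/s&B_0\\ u^2+C_0&(s+2)A_1-A_0+\delta/s\end{pmatrix},\qquad q(s)=Q_2s^2+Q_0+\frac{\delta^2}{s^2}.$$
Condition (2) says that $B$, $C$, $A-D$ and $(A+D)/(2u+1)$ are even in $u$, which holds here. The product $XY$ is obtained from $YX$ by $s\mapsto-s$, and $q$ is even, so we need only examine $YX$. We have
$$(YX)_{11}=s^2(A_1^2-B_0)+s\bigl([A_1,A_0]-B_0\bigr)+2\delta A_1-A_0^2-\tfrac14B_0-B_0C_0+\frac{\delta^2}{s^2}.$$
This equals $q(s)$ exactly when
$$[A_1,A_0]=B_0=A_1^2-Q_2,\qquad B_0C_0=2\delta A_1-A_0^2-\tfrac14B_0-Q_0.\tag{7}$$
The entry $(YX)_{12}=s[A_1,B_0]-[A_0,B_0]-2B_0A_1$ vanishes by the first two equalities in (7). This proves the equivalence (a)⇔(c) of [KK, Lemma 6.2].

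### The Gauss function

Here is Type A of [KK]. Let $W$ be the space of analytic functions on the unit disc, let $\theta=x\partial_x$, and let $b,c\notin\{0,-1,-2,\dots\}$. Put
$$L(u)=\begin{pmatrix}\theta-x(\theta+b)+c-a-u&-x(\theta+b)\\ \theta+a+u-(\theta+b)^{-1}(\theta+c)\partial_x&\theta+a+u\end{pmatrix}.$$
Since $[\theta,x]=x$ and $x(\theta+c)\partial_x=\theta(\theta+c-1)$, equations (6) hold with $q(u+\frac12)=(a+u)(c-1-a-u)$.

The equation $C(u)f=0$ is the recursion for the Taylor coefficients of $F(u)={}_2F_1(a+u,b;c;x)$. Evaluating (3) at $x=0$ identifies the constants in the contiguous relations
$$A(u)F(u)=(c-a-u)F(u-1),\qquad D(u)F(u)=(a+u)F(u+1).$$

## 5. Why the convention at $\frac12$ is needed

Let $W$ have basis $f_1,f_2$. Define operators $e,e'$ by $ef_1=0$, $ef_2=f_1$, $e'f_1=f_2$, $e'f_2=0$. In Case II put
$$L(-\tfrac12)=Z=\begin{pmatrix}0&0\\ e&0\end{pmatrix},\qquad L(\tfrac12)=Z+e'I,\qquad L(u)=0\quad(u\ne\pm\tfrac12).$$
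Relation (2), with its denominator cleared, holds for every $u$. Relation (1) is automatic if $u=v$ or if one of the two matrices is zero. Two pairs remain.

* At $(u,v)=(-\frac12,\frac12)$, both sides contain the factor $R(-1)Z_1R(-1)$, which vanishes because $\operatorname{tr}Z=0$.
* At $(u,v)=(\frac12,-\frac12)$, both sides vanish because $e^2=0$ and $R(1)R(-1)=0$.

Hypotheses 1 and 2 hold with $\mathcal D=\{-\frac12,\frac12\}$ and $F(\pm\frac12)=f_1$. But $A(\frac12)f_1=f_2$, so (3) fails. Thus the value at $\frac12$ cannot be left unrelated to nearby values, and the convention of Section 1 cannot be dropped.
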